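\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cp}{\mathbin{\square}}

\title{{\bf The Hadwiger number of hypercubes and Cartesian powers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hadwiger number of a graph is the largest order of its complete minors. For a graph with $m$ edges it is at most $\sqrt{2m}+1$. We prove that this bound is attained asymptotically by the Cartesian powers of any fixed nontrivial connected graph, and more generally by products of many such graphs of bounded order. The same holds for the achromatic number. In particular, both parameters of the $d$-dimensional hypercube are $(1+o(1))\sqrt{d\,2^d}$.
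\end{abstract}

\section{Introduction}

A graph $H$ has a {\em $K_t$-minor} if it contains $t$ disjoint nonempty sets of vertices, called {\em branch sets}, such that each induces a connected subgraph and every two are joined by an edge. The largest such $t$ is the {\em Hadwiger number} $h(H)$. If we ask instead for a partition of the vertices into independent sets, every two joined by an edge, then the largest number of parts is the {\em achromatic number} $\psi(H)$. In both cases $\binom{t}{2}$ different edges are needed, so
\begin{equation}
\label{eq:upper}
\max\{h(H), \psi(H)\} \le \sqrt{2|E(H)|}+1.
\end{equation}

Hadwiger \cite{Had} conjectured that $h(H)$ is never smaller than the chromatic number of $H$. A counterexample has recently been announced \cite{OAI}. Work on the conjecture has led to estimates of the Hadwiger number for many classes of graphs, among them the complements of Kneser graphs \cite{XZ} and Cartesian products \cite{CKR, CS, Kot, Wood}. (The {\em Cartesian product} $G_1 \cp \cdots \cp G_d$ has vertex set $V(G_1) \times \cdots \times V(G_d)$. Two tuples are adjacent if they are adjacent in one coordinate and equal in all others. We write $G^d$ for the product of $d$ copies of $G$.)

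The simplest product is the {\em hypercube} $Q_d = K_2^d$. Chandran and Sivadasan \cite{CS} showed that
$$
2^{\lfloor (d-1)/2 \rfloor} \le h(Q_d) \le \sqrt{d\,2^d}+1,
$$
and gave similar estimates for Hamming graphs and grids. A construction of Kotlov \cite{Kot} gives the lower bound $2^{(d+1)/2}$ for odd $d$ and $3 \cdot 2^{d/2-1}$ for even $d$; see also \cite{Wood}. As far as we know, the gap of order $\sqrt{d}$ has remained, so that even the order of magnitude of $h(Q_d)$ was open.

Roichman \cite{Roi} proved that $\psi(Q_d)$ has order $\sqrt{d\,2^d}$, leaving the constant undetermined. The same order had been found by Ahlswede, Bezrukov, Blokhuis, Metsch and Moorhouse \cite{ABBMM} when the parts need be neither connected nor independent. Cairnie and Edwards \cite{CE} proved that $\psi$ attains (\ref{eq:upper}) asymptotically for graphs of bounded degree, a class that excludes products with many factors.

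We solve both problems for the hypercube, and for all other Cartesian powers as well.

\begin{theorem}
\label{th1}
\begin{itemize}
\item[\rm (a)] For every connected graph $G$ with at least two vertices there is a constant $C$ such that, for all $d \ge 2$, both $h(G^d)$ and $\psi(G^d)$ lie between
$$
\left(1-\frac{C\log d}{d}\right)\sqrt{2|E(G^d)|} \quad \text{and} \quad \sqrt{2|E(G^d)|}+1.
$$
In particular, $h(Q_d)$ and $\psi(Q_d)$ are both $(1+O(\frac{\log d}{d}))\sqrt{d\,2^d}$.
\item[\rm (b)] Fix $K \ge 2$. If $H$ is a Cartesian product of $d$ connected graphs, each with at least $2$ and at most $K$ vertices, then $h(H)$ and $\psi(H)$ are both $(1+o(1))\sqrt{2|E(H)|}$ as $d \to \infty$, uniformly in the choice of the factors.
\end{itemize}
\end{theorem}

The parameter of \cite{ABBMM} lies between $\psi$ and the bound in (\ref{eq:upper}), so its asymptotic value is determined too. Some restriction on the factors is needed in (b): the product of $Q_{d-1}$ with a path of any length has treewidth less than $2^d$, and hence Hadwiger number at most $2^d$.

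Complete graphs turn out to be unusually cheap minors of the hypercube. Benjamini, Kalifa and Tzalik \cite{BKT} proved that, for some $c>0$, every graph with at most $c\,2^d/d$ edges and no isolated vertex is a minor of $Q_d$. Hogan et al.\ \cite{HMSTTT} showed that this is best possible up to the value of $c$. The minors in Theorem \ref{th1} have more edges than this by a factor of order $d^2$.

One step of our proof resembles the method of Xu and Zhou \cite{XZ}. They cut a family of sets of labels into bundles of a prescribed size, so evenly that each bundle covers as many labels as its size permits. Every adjacency between branch sets is then read off from the labels covered. Their bundles come from Baranyai's theorem \cite{Bar}. Our sets of labels are the sets of differences along the edges of $G$, when $G$ is placed in a finite field. These do not form a complete hypergraph, and our bundles come from a theorem of Wilson \cite{Wil72}. A bundle has one member for each coordinate of the product, and each label it covers yields a whole family of adjacencies (Lemma \ref{le:base}). The classes obtained in this way are disconnected, and we connect them at the cost of $O(\log d)$ coordinates (Lemma \ref{le:minor}).

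This last step builds on three earlier ideas. Kotlov \cite{Kot} contracted lines of different directions over adjacent vertices. Wood \cite{Wood} used additional factors to turn colour classes into branch sets. The routing argument of Bene\v{s} \cite{Ben} was applied to minors of hypercubes in \cite{BKT}.

\section{Preliminaries}

Until Section \ref{sec:unequal}, $G$ is a fixed connected graph with vertex set $V$, with $g = |V| \ge 2$ vertices and $e$ edges. Implied constants, and the meaning of `large', depend only on $G$. We write $[n] = \{1, \ldots, n\}$, we write $|F|$ for the order of a graph $F$, and we put
$$
m_a = |E(G^a)| = a e g^{a-1}.
$$
A set of vertices is {\em connected} if it induces a connected subgraph. A {\em partial colouring} gives colours to some of the vertices of a graph, and need not be proper. A {\em pair} of colours may consist of the same colour twice. It {\em appears} on an edge if the two ends of the edge have these colours.

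Number the vertices of $G$ from $0$ to $g-1$. The {\em type} $\kappa(x) \in \{0, \ldots, g-1\}$ of $x \in V^a$ is the sum of the numbers of its coordinates, reduced modulo $g$. Two tuples that differ in exactly one coordinate have different types; this applies in particular to adjacent vertices of $G^a$. If $p \equiv 1 \pmod{g!}$, then the difference of two distinct types is invertible in $\ZZ_p = \ZZ/p\ZZ$. We never need $p$ to be prime.

\begin{lemma}[Wilson \cite{Wil72}]
\label{le:wilson}
Let $q \equiv 1 \pmod{e}$ be a prime power that is sufficiently large in terms of $g$ and $e$. For $1 \le i < j \le g$, let $C_{ij}$ be any coset of the subgroup of index $e$ in $\FF_q^*$. Then there exist $b_1, \ldots, b_g \in \FF_q$ such that $b_j - b_i \in C_{ij}$ for all $i<j$.
\end{lemma}

Call the elements of $\FF_q^*$ {\em labels}. A map $f: V \to \FF_q$ {\em covers} a label if this label equals $f(v)-f(u)$ for some adjacent vertices $u, v$ of $G$. One map covers at most $2e$ labels, and so a bundle of $a$ maps covers at most $2ea$. The next lemma covers all labels with as few bundles as this count allows. The maps in its proof are those used by Wilson \cite{Wil76} to decompose complete graphs.

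\begin{lemma}
\label{le:bundle}
For every large integer $a$ there is a prime power $q$ with $a^2 \le q = O(a^2)$ and the following property. Let $W = \lceil (q-1)/(2ea) \rceil$. Then there are injective maps $f_{wi}: V \to \FF_q$, for $w \in [W]$ and $i \in [a]$, such that every label is covered by at least one of them.
\end{lemma}

\begin{proof}
Any prime not dividing $2e$ has a power $q_1>1$ with $q_1 \equiv 1 \pmod{2e}$. Fix such a $q_1$, and let $q$ be its least power that is at least $a^2$. The subgroup $C_0$ of index $e$ in $\FF_q^*$ has even order, so it contains $-1$. By Lemma \ref{le:wilson} there is an injective map $f: V \to \FF_q$ whose differences along the $e$ edges of $G$ lie in the $e$ different cosets of $C_0$.

Let $\lambda$ run through a set of representatives of $C_0/\{1,-1\}$. The $(q-1)/(2e)$ maps $\lambda f$ then cover every label exactly once. Cut the list of these maps into $W$ bundles of size $a$, filling up the last bundle with repetitions if necessary. Let $f_{wi}$ be the $i$th map in the $w$th bundle.
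\end{proof}

The following is a version of the routing argument in \cite{Ben, BKT}. We prove it in the form that we need.

\begin{lemma}
\label{le:route}
Let $n \ge 1$ and $L = 4n-1$, and let $P$ be the path with vertices $1, \ldots, L$. For every permutation $\pi$ of $V^n$, the graph $G \cp G^n \cp P$ contains pairwise disjoint connected sets $B_x$, $x \in V^n$, such that $B_x$ contains both $V \times \{x\} \times \{1\}$ and $V \times \{\pi(x)\} \times \{L\}$.
\end{lemma}

\begin{proof}
We first show that $\pi$ is a composition of $2n-1$ permutations, each altering only one coordinate, these coordinates being $n, n-1, \ldots, 1, \ldots, n-1, n$ in turn. This is clear for $n=1$. For $n \ge 2$, let $\bar{x}$ denote $x$ with its last coordinate deleted. Form a bipartite multigraph on two copies of $V^{n-1}$, with one edge from $\bar{x}$ to $\overline{\pi(x)}$ for each $x \in V^n$. It is $g$-regular, so by K\"onig's theorem it has a proper edge-colouring $\eta: V^n \to V$. Each of the three steps
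$$
x \;\mapsto\; (\bar{x}, \eta(x)) \;\mapsto\; (\overline{\pi(x)}, \eta(x)) \;\mapsto\; \pi(x)
$$
is therefore a permutation of $V^n$. The first and third alter only the last coordinate. The second preserves the last coordinate, and we decompose it by applying induction for each value of that coordinate.

Let $\pi_1, \ldots, \pi_{2n-1}$ be the permutations so obtained, in the order in which they are applied. For $x \in V^n$ put $x^0 = x$ and $x^j = \pi_j(x^{j-1})$. Let $B_x$ be the union of the following sets:
\begin{itemize}
\item for $0 \le j \le 2n-1$, the set $V \times \{x^j\} \times \{2j+1\}$;
\item for $1 \le j \le 2n-1$, the set $\{x^{j-1}_i\} \times \Lambda \times \{2j\}$, where $i$ is the coordinate assigned to $\pi_j$ and $\Lambda$ consists of the $g$ tuples that agree with $x^{j-1}$ outside coordinate $i$.
\end{itemize}
Each of these sets induces a copy of $G$. Since $\Lambda$ contains $x^{j-1}$ and $x^j$, the set at position $2j$ of $P$ is joined to those at positions $2j-1$ and $2j+1$. Hence $B_x$ is connected. A vertex of $B_x$ at position $2j+1$ determines $x^j$, and one at position $2j$ determines $x^{j-1}$. In either case it determines $x$, so the sets $B_x$ are disjoint.
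\end{proof}

\section{Proof of Theorem \ref{th1}}

By (\ref{eq:upper}), only the lower bounds have to be proved. With part (b) in mind, we prove them for $G^d \cp F_0$, where $d$ is large and $F_0$ is {\em admissible}, meaning that it is connected, has at most $g^{d/2}$ vertices, and has maximum degree at most $d^{3/2}$. Part (a) is the case $F_0 = K_1$.

\subsection{The achromatic number}

\begin{lemma}
\label{le:base}
For every large even integer $a$ there is an integer $k_0 = O(a^3)$ such that the disjoint union of $k_0$ copies of $G^a$ has a partial colouring with $t_0$ colours satisfying the following:
\begin{itemize}
\item[\rm (a)] every pair of colours appears on an edge;
\item[\rm (b)] the ends of a monochromatic edge have no other coloured neighbours;
\item[\rm (c)] $t_0^2 \ge (1-O(1/a))\, 2k_0 m_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $q$, $W$ and the maps $f_{wi}$ from Lemma \ref{le:bundle}. Write $g = g_1 \cdots g_r$ as a product of prime powers. Identify $V$ in any way with the additive group of $\FF_{g_1} \times \cdots \times \FF_{g_r}$; this group need not respect the edges of $G$. Let $R$ be the direct product of the fields of orders $g_1^{a/2}, \ldots, g_r^{a/2}$. Then $R$ is a ring of order $g^{a/2}$, and there is an isomorphism of additive groups $z \mapsto (z', z'')$ from $V^a$ to $R^2$.

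Each of the fields in $R$ has at least $2^{a/2} \ge q$ elements. So we can choose elements $\theta_s \in R$, $s \in \FF_q$, whose pairwise differences are invertible. As in the usual construction of orthogonal Latin squares, define additive maps
$$
\varphi_s: V^a \to R, \qquad \varphi_s(z) = z' + \theta_s z''.
$$
For $s \ne s'$, the map $z \mapsto (\varphi_s(z), \varphi_{s'}(z))$ is a bijection from $V^a$ to $R^2$.

The set of colours is $\FF_q \times R$, so $t_0 = q g^{a/2}$. Take one copy of $G^a$ for each triple $(w, \tau, \sigma) \in [W] \times V \times \FF_q$, and write $\hat{\tau} = (\tau, \ldots, \tau) \in V^a$. In this copy, give the vertex $x$ the colour
\begin{equation}
\label{eq:colour}
\bigl(s,\, \varphi_s(x+\hat{\tau})\bigr), \qquad \text{where } s = \sigma + \sum_{j=1}^a f_{wj}(x_j).
\end{equation}
The maps $f_{wj}$ are injective, so these copies contain no monochromatic edge. We now consider a pair of colours $(s, \rho)$ and $(s', \rho')$.

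\medskip
\textsf{Case 1: $s \ne s'$.}\, The label $s'-s$ is covered, say $s'-s = f_{wi}(v) - f_{wi}(u)$ with $uv \in E(G)$. Let $\delta \in V^a$ have $v-u$ in coordinate $i$ and $0$ elsewhere. There is a $z \in V^a$ such that
$$
\varphi_s(z) = \rho, \qquad \varphi_{s'}(z) = \rho' - \varphi_{s'}(\delta).
$$
Put $\tau = z_i - u$, $x = z - \hat{\tau}$ and $\sigma = s - \sum_{j} f_{wj}(x_j)$. The tuples $x$ and $x+\delta$ have $u$ and $v$ in coordinate $i$ and agree elsewhere, so they are adjacent. By (\ref{eq:colour}), their colours in the copy $(w, \tau, \sigma)$ are $(s, \varphi_s(z)) = (s, \rho)$ and $(s', \varphi_{s'}(z+\delta)) = (s', \rho')$.

\medskip
\textsf{Case 2: $s = s'$.}\, There are at most $q g^a$ pairs of this kind, and we give each of them an edge of its own. Fix $uv \in E(G)$. The edges joining $(u, x)$ to $(v, x)$, where $x \in V^{a-1}$ has type $0$, form an induced matching of size $g^{a-2}$ in $G^a$. So $qg^2$ further copies of $G^a$ contain an induced matching of size $qg^a$. Put each pair of colours with $s=s'$ on a separate edge of this matching, and leave the other vertices of these copies uncoloured.

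\medskip
Now (a) and (b) hold, and the number of copies is $k_0 = (W+g)gq = O(a^3)$. Since $W \le q/(2ea)+1$ and $q \ge a^2$, we have
$$
2k_0 m_a = 2ea(W+g)\, q g^a \le \bigl(q + 2ea(g+1)\bigr)\, q g^a = (1+O(1/a))\, t_0^2,
$$
which gives (c).
\end{proof}

We next spread this colouring over almost all {\em layers} $V^a \times \{y\}$, $y \in V(F)$, of a product $G^a \cp F$.

\begin{lemma}
\label{le:layers}
Let $a$ be a large even integer, and let $F$ be a graph with $k \ge a^{11}$ vertices and maximum degree at most $a^2$. Then there is an integer $t$ with
$$
(1-O(1/a))\, 2k m_a \le t^2 \le 2k m_a
$$
such that
\begin{itemize}
\item[\rm (a)] $G^a \cp F$ has a partial colouring with $t$ colours in which every pair of colours appears on an edge inside a layer;
\item[\rm (b)] $\psi(G^a \cp F) \ge t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the colouring of Lemma \ref{le:base}. Let $p$ be the largest integer such that $p \equiv 1 \pmod{g!}$ and $k_0 p^2 \le (1-1/a)k$. As $k/k_0 = \Omega(a^8)$, we have $p \ge ga^3$ and $k_0p^2 \ge (1-O(1/a))k$.

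An {\em index} is a triple $(\iota, \alpha, \beta) \in [k_0] \times \ZZ_p \times \ZZ_p$. Two indices $(\iota, \alpha, \beta)$ and $(\iota', \alpha', \beta')$ {\em clash} if $\alpha j + \beta = \alpha' j + \beta'$ for some $j \in \{0, \ldots, g-1\}$. An index clashes with at most $k_0 g p$ others. We assign distinct vertices of $F$ to the indices, one at a time, so that clashing indices receive non-adjacent vertices. This is possible because at each step the number of unavailable vertices is at most
$$
k_0p^2 + k_0 g p a^2 \le (1+1/a)\, k_0p^2 < k.
$$
If $y \in V(F)$ is assigned to $(\iota, \alpha, \beta)$, and $x$ has colour $\gamma$ in the $\iota$th copy of $G^a$, then give $(x, y)$ the colour $(\gamma,\, \alpha\kappa(x) + \beta)$. Leave all other vertices uncoloured. There are $t = t_0 p$ colours, and the lower bound on $t^2$ follows from Lemma \ref{le:base}(c).

(a) Consider two colours $(\gamma, \mu)$ and $(\gamma', \mu')$. By Lemma \ref{le:base}(a), some copy $\iota$ has an edge $xx'$ whose ends have colours $\gamma$ and $\gamma'$. Since $\kappa(x) - \kappa(x')$ is invertible in $\ZZ_p$, there are $\alpha, \beta$ with $\alpha\kappa(x) + \beta = \mu$ and $\alpha\kappa(x') + \beta = \mu'$. The pair then appears in the layer assigned to $(\iota, \alpha, \beta)$. Counting the edges inside layers gives $\binom{t+1}{2} \le km_a$, and hence $t^2 \le 2km_a$.

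(b) An edge between two layers is not monochromatic, because its ends have the same type and the indices of adjacent layers do not clash. By Lemma \ref{le:base}(b), the ends of a monochromatic edge inside a layer have no other coloured neighbours in that layer. Uncolour the ends of all such edges. The partial colouring is now proper, and every pair of distinct colours still appears.

Colour the remaining vertices one at a time. Use an existing colour if there is one that is absent from the neighbourhood of the vertex, and a new colour otherwise. A new colour is at once adjacent to all earlier colours. So we finish with a proper colouring that has at least $t$ colours, in which every pair of distinct colours appears.
\end{proof}

In Corollaries \ref{cor1} and \ref{cor2} we take
\begin{equation}
\label{eq:par}
b = \lceil \log_2 (8d) \rceil, \qquad a = 2\left\lfloor \frac{d - 4gb - 11\log_2 d}{2} \right\rfloor.
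\end{equation}
Then $a = d - O(\log d)$, and so
\begin{equation}
\label{eq:edges}
m_a\, g^{d-a} = \frac{a}{d}\, m_d = \left(1 - O\left(\frac{\log d}{d}\right)\right) m_d.
\end{equation}

\begin{corollary}
\label{cor1}
If $d$ is large and $F_0$ is admissible, then
$$
\psi(G^d \cp F_0) \ge \left(1 - O\left(\frac{\log d}{d}\right)\right)\sqrt{2|F_0|\, m_d}.
$$
\end{corollary}

\begin{proof}
The graph $F = G^{d-a} \cp F_0$ has at least $2^{d-a} \ge a^{11}$ vertices, and its maximum degree is at most $g(d-a) + d^{3/2} \le a^2$. Apply Lemma \ref{le:layers}(b) and (\ref{eq:edges}).
\end{proof}

\subsection{The Hadwiger number}

To obtain a minor we stretch every coloured vertex into long lines, using $O(\log a)$ new coordinates. Each line can then afford a link of length $O(a)$ to another line of the same branch set. Lines over adjacent vertices run in different directions, which prevents the stretching from creating parallel edges.

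\begin{lemma}
\label{le:minor}
Let $a$ be a large even integer, and let $b$ be an integer with $8a \le 2^b \le 32a$. Let $F$ be a connected graph with $k$ vertices and maximum degree at most $a^2$, where $a^{11} \le k \le g^{2a/3}$. Then
$$
h(G^a \cp F \cp G^{4gb}) \ge (1-O(1/a))\sqrt{2k m_a\, g^{4gb}}.
$$
\end{lemma}

\begin{proof}
Put $n = a-1$, $L = 4n-1$ and $Y = G^b \cp G^b$, so that $G^{4gb} = Y^{2g}$. Fix a partial colouring of $G^a \cp F$ as in Lemma \ref{le:layers}(a), and let $\Gamma$ be its set of $t$ colours.

\medskip
\textsf{Step 1: Lines and paths in $Y^{2g}$.}\, Choose a vertex $u$ of $G^b$ such that $G^b - u$ is connected, and a neighbour $u'$ of $u$. Since $G^b$ contains $Q_b$, it contains a path with $2^b \ge 2L+1$ vertices. So in $\{u\} \times V^b$ we can find two disjoint paths $P$ and $P'$ of $Y$, each with $L$ vertices, and a further vertex $o$ adjacent to the last vertex of $P'$.

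Let $p$ be the largest integer such that $p \equiv 1 \pmod{g!}$ and $p \le g^{2b} - g^b$. Since $g^b \ge 8a$,
\begin{equation}
\label{eq:p}
p = (1-O(1/a))\, g^{2b}.
\end{equation}
The graph $(G^b - u) \cp G^b$ is connected. Inside it we can therefore enlarge $\{u'\} \times V^b$, one vertex at a time, to a connected set $X$ of size $p$. The set $X$ avoids $P$, $P'$ and $o$, and every vertex of $P$ or $P'$ has a neighbour in $X$.

Write the vertices of $Y^{2g}$ as $\xi = (\xi_0, \ldots, \xi_{2g-1})$. For $0 \le j \le g-1$, a {\em $j$-line} is a subset of $X^{2g}$ obtained by fixing all coordinates other than $\xi_j$ and letting $\xi_j$ run through $X$. For each $j$, the $j$-lines are connected and partition $X^{2g}$.

Given a $j$-line $\ell$, let $P_\ell$ and $P'_\ell$ be the paths obtained by letting $\xi_j$ run through $P$ and $P'$ instead. A vertex of such a path has exactly one coordinate outside $X$, so it determines $j$ and $\ell$. Hence all these paths are disjoint from each other and from $X^{2g}$. Every vertex of $P_\ell$ or $P'_\ell$ has a neighbour in $\ell$.

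Let $T$ be the set of vertices of $Y^{2g}$ with at least one coordinate equal to $o$. It is a union of copies of $Y^{2g-1}$ that all contain $(o, \ldots, o)$, so it is connected. It avoids $X^{2g}$ and all the paths above, and the last vertex of each $P'_\ell$ has a neighbour in $T$.

\medskip
\textsf{Step 2: Sets that are pairwise joined.}\, Identify $X$ with $\ZZ_p$ in any way. For $0 \le j \le g-1$ define
$$
\lambda_j: X^{2g} \to \ZZ_p^g, \qquad \lambda_j(\xi) = \bigl(\xi_{g+l} + (j-l)\,\xi_l\bigr)_{0 \le l \le g-1}.
$$
This does not depend on $\xi_j$, so it takes a constant value $\lambda_j(\ell)$ on each $j$-line $\ell$. For $i \ne j$ we have $\lambda_i(\xi) - \lambda_j(\xi) = (i-j)(\xi_0, \ldots, \xi_{g-1})$, and $i-j$ is invertible in $\ZZ_p$. Thus $\lambda_i(\xi)$ and $\lambda_j(\xi)$ together determine $\xi$. It follows that $(\lambda_i, \lambda_j)$ is a bijection from $X^{2g}$ to $\ZZ_p^g \times \ZZ_p^g$.

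A {\em piece} is a set $\{x\} \times \{y\} \times \ell$, where $(x,y)$ is a coloured vertex of $G^a \cp F$ and $\ell$ is a $j$-line with $j = \kappa(x)$. The pieces are connected and pairwise disjoint. For $(\gamma, \mu) \in \Gamma \times \ZZ_p^g$, let $S(\gamma, \mu)$ be the union of the pieces for which $(x,y)$ has colour $\gamma$ and $\lambda_j(\ell) = \mu$.

Any two of these sets, say $S(\gamma, \mu)$ and $S(\gamma', \mu')$, are joined by an edge. Indeed, even if $\gamma = \gamma'$, some layer has adjacent vertices $(x,y)$ and $(x',y)$ with colours $\gamma$ and $\gamma'$. The types $i = \kappa(x)$ and $j = \kappa(x')$ differ, so there is a $\xi \in X^{2g}$ with $\lambda_i(\xi) = \mu$ and $\lambda_j(\xi) = \mu'$. Then $(x, y, \xi) \in S(\gamma, \mu)$ is adjacent to $(x', y, \xi) \in S(\gamma', \mu')$.

\medskip
\textsf{Step 3: Making the sets connected.}\, Regard $G^a$ as $G \cp G^n$, and call the last $n$ coordinates of $x \in V^a$ its {\em trace}. Distinct tuples of the same type have distinct traces. Since $p = a^{O(1)}$ and $k \le g^{2a/3}$, the number of sets $S(\gamma, \mu)$ is
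$$
t p^g \le \sqrt{2km_a}\; p^g \le a^{O(1)} g^{5a/6} \le g^n.
$$
So we can choose distinct tuples $z(\gamma, \mu) \in V^n$. Add to $S(\gamma, \mu)$ the {\em hub}
$$
V \times \{z(\gamma, \mu)\} \times V(F) \times T.
$$
The hubs are connected, and they are disjoint from each other and from the pieces. It remains to join each piece to the hub of its set.

Fix a vertex $y$ of $F$, a type $j$ and a $j$-line $\ell$, and put $\mu = \lambda_j(\ell)$. For $\gamma \in \Gamma$, let $N_\gamma \subseteq V^n$ consist of the traces of those $x$ of type $j$ for which $(x,y)$ has colour $\gamma$. The sets $N_\gamma$ are pairwise disjoint, and the elements of $N_\gamma$ correspond bijectively to the pieces $\{x\} \times \{y\} \times \ell$ in $S(\gamma, \mu)$. Pick an element $r_\gamma$ in each nonempty $N_\gamma$. There are permutations $\pi$ and $\pi'$ of $V^n$ such that, whenever $N_\gamma$ is nonempty, $\pi$ permutes $N_\gamma$ in a single cycle and $\pi'(r_\gamma) = z(\gamma, \mu)$.

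Apply Lemma \ref{le:route} to $\pi$ on the vertex set $V^a \times \{y\} \times V(P_\ell)$, and to $\pi'$ on $V^a \times \{y\} \times V(P'_\ell)$. Call the resulting sets $B_r$ and $B'_r$, $r \in V^n$. For each nonempty $N_\gamma$, add to $S(\gamma, \mu)$ the set $B'_{r_\gamma}$ and all the sets $B_r$ with $r \in N_\gamma$.

Both ends of $P_\ell$ have a neighbour in $\ell$. So for $r \in N_\gamma$, the set $B_r$ is joined to the pieces corresponding to $r$ and $\pi(r)$. The first vertex of $P'_\ell$ has a neighbour in $\ell$ and its last vertex has a neighbour in $T$. So $B'_{r_\gamma}$ is joined to the piece corresponding to $r_\gamma$ and to the hub of $S(\gamma, \mu)$. Hence all these pieces, and all the sets just added, lie in the same component of $S(\gamma, \mu)$ as the hub.

Do this for all $y$, $j$ and $\ell$. By Step 1, the sets added for different choices are disjoint from each other, from the pieces and from the hubs. The enlarged sets $S(\gamma, \mu)$ are therefore disjoint and connected, and by Step 2 they are the branch sets of a complete minor of order $tp^g$. The stated bound follows from Lemma \ref{le:layers} and (\ref{eq:p}).
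\end{proof}

\begin{corollary}
\label{cor2}
If $d$ is large and $F_0$ is admissible, then
$$
h(G^d \cp F_0) \ge \left(1 - O\left(\frac{\log d}{d}\right)\right)\sqrt{2|F_0|\, m_d}.
$$
\end{corollary}

\begin{proof}
With $a$ and $b$ as in (\ref{eq:par}) we have $8a \le 2^b \le 16d \le 32a$. Put $c = d - a - 4gb$, so that $11\log_2 d \le c \le 11\log_2 d + 2$, and let $F = G^c \cp F_0$. This graph is connected, its maximum degree is at most $gc + d^{3/2} \le a^2$, and
$$
a^{11} \le 2^c \le |F| \le g^{c + d/2} \le g^{2a/3}.
$$
Since $G^d \cp F_0 \cong G^a \cp F \cp G^{4gb}$ and $|F|\, g^{4gb} = |F_0|\, g^{d-a}$, Lemma \ref{le:minor} and (\ref{eq:edges}) give the result.
\end{proof}

\subsection{Unequal factors}
\label{sec:unequal}

\begin{lemma}
\label{le:mixed}
For every $K \ge 2$ and $0 < \varepsilon < 1$ there is a $d_0$ with the following property. If $H$ is a Cartesian product of $d \ge d_0$ connected graphs, each with at least $2$ and at most $K$ vertices, then
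$$
\min\{h(H), \psi(H)\} \ge (1-\varepsilon)\sqrt{2|E(H)|}.
$$
\end{lemma}

\begin{proof}
Let $H_1, \ldots, H_s$ be all the possible factors up to isomorphism, and suppose that $H_i$ occurs $d_i$ times in $H$. Fix an integer $M \ge \max\{s + 2s\log_2 K,\; Ks/\varepsilon\}$. For $d \ge M$ put $d' = \lfloor d/M \rfloor$, so that $M \le d/d' \le 2M$. Let $G$ be the product in which each $H_i$ occurs $\lfloor d_i/d' \rfloor$ times. Then $H \cong G^{d'} \cp F_0$, where $F_0$ is the product of the remaining factors, of which there are fewer than $sd'$. (An empty product is $K_1$.)

The graph $G$ has between $M-s$ and $2M$ factors. So it belongs to a finite family that depends only on $K$ and $\varepsilon$, and $|G| \ge 2^{M-s} \ge K^{2s}$. Hence $|F_0| \le K^{sd'} \le |G|^{d'/2}$. The maximum degree of $F_0$ is at most $Ksd'$. Thus, when $d$ is large, $F_0$ is admissible for $G$ and $d'$.

Every vertex of $H$ has degree at least $d$, and at most $Ksd' \le \varepsilon d$ of its edges change a coordinate of $F_0$. Therefore $|F_0|\,|E(G^{d'})| \ge (1-\varepsilon)|E(H)|$. As there are only finitely many possibilities for $G$, Corollaries \ref{cor1} and \ref{cor2} show that, for $d$ large in terms of $K$ and $\varepsilon$,
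$$
\min\{h(H), \psi(H)\} \ge \sqrt{1-\varepsilon}\,\sqrt{2|F_0|\,|E(G^{d'})|} \ge (1-\varepsilon)\sqrt{2|E(H)|}.
$$
\end{proof}

Corollaries \ref{cor1} and \ref{cor2} with $F_0 = K_1$, together with (\ref{eq:upper}), prove Theorem \ref{th1}(a) for large $d$. The remaining values of $d$ are covered by increasing $C$. Lemma \ref{le:mixed} and (\ref{eq:upper}) prove Theorem \ref{th1}(b).

\end{document}
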